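\documentclass[journal,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,cite}

\newcommand{\EE}{\mathbb{E}}
\newcommand{\ep}{\epsilon}
\newcommand{\Pt}{P_{\rm tot}}
\newcommand{\dopt}{d_{\rm opt}}
\newcommand{\dblk}{d_{\rm blk}}
\newcommand{\dup}{\overline{d}}
\newcommand{\dlo}{\underline{d}}
\newcommand{\dle}{\mathrel{\dot\le}}
\newcommand{\dge}{\mathrel{\dot\ge}}
\newcommand{\Id}{\mathbf{I}}
\newcommand{\cT}{\mathcal{T}}
\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{prop}{Proposition}

\title{High-SNR Analysis of General Causal Codes for Bursty and Delay-Limited Information}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
This paper studies the best SNR exponent of the bit error probability when packets of random size must cross a fading channel within $D$ timeslots, without feedback. Kittipiyakul, Elia and Javidi optimized this exponent over block codes of fixed rate and duration. We optimize over all causal codes on the Rayleigh fast-fading MIMO channel. In the scaling where bursts and fades are comparably rare, we prove a converse for all codes, and we give a code that strictly beats the best block code and comes within a factor four of the converse. Under an explicit slope condition on the source, a code that lowers its redundancy after unlikely arrivals meets the converse exactly. We also find the optimal exponents in the other two scalings. The converse is not tight in general. For a single-antenna link with load $\lambda\to1$ and burstiness parameter $\mu$, the optimal exponent divided by $D(1-\lambda)$ is asymptotically $1-e^{-\mu(D-1)/D}$ for short deadlines, but $1-\frac{2}{2+\mu}e^{-\mu/2}$ for long ones. The second law is proved by a stronger converse and a matching code.
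\end{abstract}

\section{Introduction}
This paper asks how reliably bursty, delay-limited information can be sent over an outage-limited channel at high signal-to-noise ratio (SNR) when no structure is imposed on the code. The setting is the following.
\begin{itemize}
\item In every timeslot a packet of random size reaches the transmitter.
\item The channel fades independently from slot to slot. Only the receiver knows the fading, and there is no feedback.
\item The signal sent in a slot may be any function of the packets seen so far, subject to a power constraint in that slot.
\item A bit is lost unless it is decoded correctly within $D$ slots.
\end{itemize}
Time spent on redundancy protects against fades, but it lets bursts build a backlog. Our aim is to find the best compromise that any code can reach.

\subsection{Prior Work and Our Contribution}
Kittipiyakul, Elia and Javidi \cite{KEJ} posed this problem for a queue followed by a block code of fixed multiplexing gain $r$ and fixed duration $T$. Their main theorem combines the diversity-multiplexing tradeoff (DMT) \cite{ZT} with the large deviations of the queue, and it has three cases, according to how fast the source becomes smooth with SNR. In the central case the best $(r,T)$ equalizes the exponents of decoding error and delay violation. They left open whether a queue-dependent rate can improve the exponent.

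A second group of works allows general codes, but has no random bursts. For packets of constant size, Khisti and Draper \cite{KD} proved that the optimal exponent is $D$ times the one-slot DMT. They used interleaving or tree codes for achievability, and for the converse they amplified an outage in one decoding window to all slots. On erasure channels, Tekin et al.\ \cite{TVHY} found the capacity region for nested deadlines, and Leong and Ho \cite{LH} treated equal messages with a sliding deadline. Rudow and Rashmi \cite{RR} allow variable message sizes, under a worst-case model of burst erasures and with rate as the objective.

We know of no earlier converse for general codes that accounts for both random bursts and fading. We give two, together with codes that meet them in different regimes. Several ingredients are borrowed. Our first converse adds a causal cost for the arrivals to the amplification argument of \cite{KD}. The second rests on an inequality of Shearer type \cite{CGFS}; averaging entropies over erasure patterns, and dividing each slot among codewords with overlapping windows, are in the spirit of \cite{TVHY,LH}. The union bound for random tree codes is classical \cite{Forney}, and the view of fading as a loss of low-order digits is that of \cite{ADT}. The principle that unlikely source outputs need less protection goes back to Csisz\'ar \cite{Csiszar}.

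\subsection{Overview of the Results}
Theorem~\ref{thm:main} is the counterpart of \cite[Theorem~1]{KEJ} for all causal codes. In the central case it strictly improves the exponent of \cite{KEJ} and locates the optimum within a factor four. It determines the optimum exactly under a slope condition, which covers very bursty sources at every load and, for each fixed $D$, heavy load. It also determines the optimum in the other two cases.

It is natural to conjecture that the converse in Theorem~\ref{thm:main} is always tight, since it is tight both for constant traffic and under the slope condition. Theorem~\ref{thm:heavy} disproves this, by finding the exact heavy-traffic constant for long deadlines. We do not obtain a formula for the optimum at all parameter values. Finally, Proposition~\ref{prop:two} answers the question of \cite{KEJ} on queue-dependent rates in the affirmative.

\subsection{Outline of the Paper}
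Section~\ref{sec:model} describes the model and Section~\ref{sec:bounds} states the bounds. The main results are in Section~\ref{sec:main}, and Section~\ref{sec:app} applies them. Section~\ref{sec:sum} lists what remains open. The longer proofs are in the appendices.

\subsection{Notations}
The SNR is $\rho$, and $N=\log\rho$, with natural logarithms. We write $y\dle\rho^{-b}$ if $\limsup(\log y)/N\le-b$, and define $\dge$ and $\doteq$ similarly. Also $x^+=\max(x,0)$, $\|\cdot\|$ is the Frobenius norm, and $\Lambda^*$ is the convex conjugate of $\Lambda$.

\section{System Model}\label{sec:model}
\subsection{Channel and Coding Model}
There are $n_t$ transmit and $n_r$ receive antennas. A slot consists of a fixed number $n\ge n_t+n_r-1$ of channel uses, and in slot $t\ge1$,
\[
Y_t=H_tX_t+Z_t,\qquad X_t\in\mathbb C^{n_t\times n},\qquad \|X_t\|^2\le n\rho .
\]
All entries of the $H_t$ and $Z_t$ are independent $\mathcal{CN}(0,1)$. The \emph{SISO channel} is the case $n_t=n_r=n=1$, the fast-fading example of \cite{KEJ}. We measure information in \emph{units} of $nN$ nats.

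Put $C=\min(n_t,n_r)$, $L=|n_r-n_t|+1$ and $\chi_t=N^{-1}\log\det(\Id+\rho H_t^*H_t)$. By \cite{ZT},
\begin{equation}\label{eq:dmt}
\Pr(\chi_t\le c)\doteq\rho^{-d(c)}\qquad(c>0),
\end{equation}
where $d$ interpolates linearly between the points $(k,(n_t-k)(n_r-k))$, $k=0,\dots,C$, and vanishes beyond $C$. The function $d$ is convex, its slopes are at most $n$ in absolute value, and $d(c)\ge L(C-c)$, with equality on $[C-1,C]$.

Let $W_t$ be the packet that arrives at the start of slot $t$. In a \emph{causal code}, $X_t$ is a function of $W_1,\dots,W_t$ and of a random seed shared with the receiver. The receiver estimates $W_t$ from the seed and the pairs $\bar Y_s=(Y_s,H_s)$, $s\le t+D-1$, where $D\ge2$. It is not told the packet sizes. This is the delay convention of \cite{KEJ}, whose schemes are causal codes.

\subsection{Smoothly-Scaling Bit-Arrival Process}
Packet $t$ holds $A_t$ units, rounded up to whole bits, and these bits are independent and uniform. The $A_t$ are i.i.d.\ with mean $\lambda\in(0,C)$ and are independent of the channel. As in \cite{KEJ}, the source is \emph{$g$-smoothly-scaling}: $g(N)/\log N\to\infty$, and
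\[
\Lambda(\theta)=\lim_{N\to\infty}\frac{\log\EE\, e^{\theta g(N)A_1}}{g(N)}
\]
exists, is finite near $0$, and is essentially smooth and lower semicontinuous. Then $\Lambda'(0)=\lambda$. Cases 1, 2 and 3 are those in which $g(N)/N$ tends to $\gamma\in(0,\infty)$, to $0$ and to $\infty$, respectively.

In Case 1, define the cost $\phi(a)=\gamma\Lambda^*(a)$ for $a\ge\lambda$, and $\phi(a)=0$ for $a\le\lambda$. It is convex and nondecreasing, and it is positive for $a>\lambda$. For a \emph{path} $a=(a_1,\dots,a_m)\in[0,\infty)^m$, $m\ge1$, put
\[
J_t=\sum_{s=1}^{\min(t,m)}\phi(a_s).
\]

\begin{prop}\label{prop:tail} Let $0<\ep<1$.
\begin{enumerate}
\item[(i)] For $r>\lambda$ there are $\theta,b>0$ with $\EE\, e^{\theta g(N)(A_1-r)}\le e^{-bg(N)}$ for large $N$.
\item[(ii)] In Case 1, $\Pr(A_1>a-\ep)\dge\rho^{-\phi(a)}$ and $\Pr(A_1+\dots+A_m\ge ma)\dle\rho^{-m\phi(a)}$. In the other cases this holds with $e^{g(N)}$ in place of $\rho$ and with $\gamma=1$.
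\item[(iii)] In Case 1, let $\Phi$ be the sum of $\phi((1-\ep)A_s)$ over a fixed number of slots. For $E>0$,
\[
\Pr(\Phi\ge E)\le\EE\,\rho^{-(E-\Phi)^+}\dle\rho^{-E}.
\]
\end{enumerate}
\end{prop}
\begin{IEEEproof} See Appendix~\ref{app:tail}. \end{IEEEproof}

\subsection{Performance Measure and System Objective}
The total error probability $\Pt$ is the lower limit, as $t\to\infty$, of the expected number of wrong or missing bits in the first $t$ packets, divided by the expected number of bits in them. We study
\[
\dopt=\sup_{\text{causal codes}}\ \liminf_{\rho\to\infty}\frac{-\log\Pt}{\log\rho}.
\]
Our codes have error bounds that are uniform over the packets, so the choice of lower limit plays no role in them. By Fatou's lemma their seed can be fixed.

The benchmark is Case 1 of \cite[Theorem~1]{KEJ}, which on this channel gives
\begin{equation}\label{eq:blk}
\dblk=\sup_{\lambda<r<C,\ 1\le T\le D/2}\min\{Td(r),I_{\rm blk}(r,T)\},\qquad
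I_{\rm blk}(r,T)=\min_{m}\,m\,\phi\Bigl(r+\frac{(D+1-2T)r}{m}\Bigr).
\end{equation}
Here $T$ is an integer, and $m$ runs over the positive integers congruent to $-1-D$ modulo $T$.

\section{Asymptotic Analysis of Causal Codes}\label{sec:bounds}
Throughout this section we are in Case 1.

\subsection{Converse Bounds}
Call a path $a$ of length $m$ and a vector $c\in[0,C]^{m+D-1}$ an \emph{overload} if $\sum_ta_t>\sum_sc_s$. Define
\begin{equation}\label{eq:dup}
\dup=\inf_{\text{overloads}}\ \max_{1\le t\le m}\Bigl\{J_{t+D-1}+\sum_{s=t}^{t+D-1}d(c_s)\Bigr\}.
\end{equation}
Each packet is charged for all the arrivals up to its deadline, because the transmitter sees them. It is charged only for the fades in its own window, because the transmitter cannot react to earlier ones.

\begin{lem}\label{lem:conv} $\dopt\le\dup$. \end{lem}

The second bound uses a different random pattern of fades for each packet.

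\begin{lem}\label{lem:weighted}
Consider the SISO channel, a path $a$ of length $m$, weights $w_1\ge\dots\ge w_m>0$ and numbers $\pi_1,\dots,\pi_{m+D-1}\ge0$. Let the random set $S_t$ contain each slot $s\in[t,t+D-1]$ independently with probability $\min(1,\pi_s/w_t)$. If
\[
\Pr(D-|S_t|>E-J_{t+D-1})\le q\quad(1\le t\le m)
\qquad\text{and}\qquad
(1-q)\sum_tw_ta_t>\sum_s\pi_s,
\]
then $\dopt\le E$.
\end{lem}
\begin{IEEEproof} See Appendix~\ref{app:conv} for both lemmas. \end{IEEEproof}

\subsection{Achievable Exponents}
Put $I_0(r)=0$ and, for $j\ge1$, $I_j(r)=\inf\{m\phi(a):m\in\mathbb N,\ ma>r(m+j-1)\}$. This is the cost of making a packet wait $j$ slots in a queue served at rate $r$. A tree code lets that packet use the remaining $D-j$ slots for diversity.

\begin{lem}\label{lem:tree}
$\displaystyle\dopt\ge\dlo:=\sup_{\lambda<r<C}\ \min_{0\le j\le D}\{I_j(r)+(D-j)d(r)\}$.
\end{lem}

Now let the redundancy depend on the arrivals. If the target exponent is $E$ and the recent arrivals have cost $J$, only fades of cost $E-J$ need to be corrected. One would like to spend just $(E-J)/L$ units on this in every $D$ slots. The largest backlog that could then build up is
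\begin{equation}\label{eq:F}
F(E)=\sup_{m\ge1}\ \sup_{a:\,J_m\le E}V_E(a),\qquad
V_E(a)=\sum_{t=1}^m(a_t-C)+\frac1L\sum_{k=1}^{\lfloor m/D\rfloor}(E-J_{kD}).
\end{equation}
For each $m$ this is a concave maximization. The function $F$ is nondecreasing. Put
\[
\kappa=C(D-1),\qquad d_0=\inf\{E\ge0:F(E)>\kappa\}.
\]
The difficulty is that queued bits cannot wait $D$ more slots for their redundancy. We send them in the most significant digits, which the relevant fades do not reach, and expose only newly arrived bits. This costs nothing under the following condition.

\medskip\noindent
\textbf{Slope condition.} $n_t\le n_r$, and there is $x_0\in(0,\infty]$ such that $\phi(C+x)/x$ is nondecreasing for $x\ge x_0$, and $\phi$ is Lipschitz with constant $L/(CD)$ on $[0,C+2x_0]$.
\medskip

\begin{lem}\label{lem:adapt}
Under the slope condition, $d_0<L$ and $\dopt\ge d_0$.
\end{lem}
\begin{IEEEproof} See Appendix~\ref{app:ach} for both lemmas. \end{IEEEproof}

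\section{Main Result: Optimal Exponent over All Causal Codes}\label{sec:main}
\begin{thm}\label{thm:main}
Consider a $g$-smoothly-scaling source.

\underline{Case 1}: If $g(N)/N\to\gamma\in(0,\infty)$, then
\[
\dlo\le\dopt\le\dup\le4\dlo .
\]
If the supremum in (\ref{eq:blk}) is attained, as in \cite[Theorem~1]{KEJ}, then $\dblk<\dlo$. If the slope condition holds, then
\[
\dopt=\dup=d_0 .
\]

\underline{Case 2}: If $g(N)/N\to0$ and $\Lambda^*$ is finite on $[\lambda,\infty)$, then
\[
\sup_{\text{causal codes}}\ \liminf_{\rho\to\infty}\frac{-\log\Pt}{g(\log\rho)}=\min_{m\ge1}\,m\Lambda^*\Bigl(C+\frac{\kappa}{m}\Bigr).
\]

\underline{Case 3}: If $g(N)/N\to\infty$, then $\dopt=Dd(\lambda)$.
\end{thm}
\begin{IEEEproof} See Appendix~\ref{app:main}. \end{IEEEproof}

The value in Case 2 is the queueing exponent of \cite{KEJ} at $T=1$ and $r=C$, so general codes gain nothing there. In Case 3 the source behaves like the constant source of \cite{KD}, and the exponent is at least twice the bound $\lfloor D/2\rfloor d(\lambda)$ of \cite{KEJ} for block codes.

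\subsection{The Optimal Exponent in Heavy Traffic}
The slope condition forces $\dopt<L$. The next result also reaches large exponents. Consider the SISO channel and a family of Case 1 sources with $\eta:=1-\lambda\to0$, such that for some $\mu>0$,
\begin{equation}\label{eq:quad}
\phi(\lambda+y)/y^2\to\mu/4\qquad\text{as }(\eta,y)\to(0,0),\ y>0.
\end{equation}
A small $\mu$ means a bursty source. The deadline $D$ may vary with $\eta$.

\begin{thm}\label{thm:heavy} Assume (\ref{eq:quad}) and let $\eta\to0$.
\begin{enumerate}
\item[(a)] If $\limsup\mu\eta D<2/3$, then the slope condition eventually holds, and
\[
\frac{\dopt}{\eta D}=1-e^{-\mu(D-1)/D}+o(1).
\]
\item[(b)] If $\eta D/\log(1/\eta)\to\infty$, then
\[
\frac{\dopt}{\eta D}\to\psi(\mu):=1-\frac{2}{2+\mu}\,e^{-\mu/2},
\qquad\text{whereas}\qquad
\liminf\frac{\dup}{\eta D}\ge1-e^{-\mu}>\psi(\mu).
\]
\end{enumerate}
\end{thm}
\begin{IEEEproof} See Appendix~\ref{app:heavy}. \end{IEEEproof}

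Thus $\dopt=\dup$ is false without some hypothesis. When the exponent is large, whole slots can be lost and no digit is safe. The code that attains (b) runs many block codes in parallel with staggered boundaries. It uses blocks of length $D$ until the arrivals could have produced a backlog of $D/2$, and shorter blocks after that.

\section{Applications of the Result}\label{sec:app}
\subsection{Compound Poisson Traffic on the SISO Channel}
The compound Poisson source with exponential sizes and $g(N)=N$, used in \cite{KEJ}, has $\phi(a)=\mu(\sqrt a-\sqrt\lambda)^2$ for $a\ge\lambda$. It satisfies (\ref{eq:quad}). The ratio $\phi(1+x)/x$ increases from $x_0=1/\lambda-1$ on, so the slope condition holds when
\begin{equation}\label{eq:cpe}
\mu D\Bigl(1-\frac{\lambda}{\sqrt{2-\lambda}}\Bigr)\le1 .
\end{equation}
This is so if $\mu D\le1$, and also if $\mu D(1-\lambda)\le2/3$. For the value $1/\mu=100$ in the numerical study of \cite{KEJ}, Theorem~\ref{thm:main} therefore gives the exact optimum for every load and every $D\le100$.

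The integer-relaxed block exponent of \cite{KEJ}, away from the endpoints of the range of $T$, is $\mu(1+\sqrt{2\mu})^{-2}(D+1)(1-\lambda)$. The table compares its coefficient with the constants of Theorem~\ref{thm:heavy} for large $D$.
\begin{center}
\begin{tabular}{c|ccc}
$\mu$ & block codes \cite{KEJ} & optimum in (b) & optimum in (a)\\ \hline
$0.1$ & $0.048$ & $0.094$ & $0.095$\\
$1$ & $0.172$ & $0.596$ & $0.632$\\
$10$ & $0.334$ & $0.999$ & $1.000$
\end{tabular}
\end{center}

\subsection{Queue-Dependent Rates on a General Channel}
The model of \cite{KEJ} allows any channel whose block codes have a tradeoff $d_{\rm ch}(r,T)$. Two rates already help there.

\begin{prop}\label{prop:two}
In Case 1 of \cite[Theorem~1]{KEJ}, let $d_{\rm ch}$ be continuous and strictly decreasing in $r$, and let the optimum $d^*>0$ be attained at $(r^*,T)$ with $\lambda<r^*<r_{\max}$. Choosing between two rates according to the queue length gives an exponent larger than $d^*$, if the receiver is told which rate is in use.
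\end{prop}
\begin{IEEEproof}
Take $\lambda<r_1<r^*<r_2$. Remove up to $r_2T$ units from the queue for each block, and use the rate-$r_1$ code if at most $r_1T$ units are removed. The queue evolves as at fixed rate $r_2$. By convexity of $\phi$, the delay exponent is at least $(r_2/r^*)d^*$. The higher rate is used only if, for some $k\ge1$, the last $kT$ slots brought more than $kTr_1$ units. By Proposition~\ref{prop:tail}(i), this has an exponent at least $b>0$, with $b$ independent of $r_2$. The total exponent is at least $\min\{d_{\rm ch}(r_1,T),\,b+d_{\rm ch}(r_2,T),\,(r_2/r^*)d^*\}$, which exceeds $d^*$ for $r_2$ close to $r^*$.
\end{IEEEproof}

\section{Summary and Future Work}\label{sec:sum}
We have found the optimal exponent over all causal codes under the slope condition, in the two unbalanced scalings, and to first order in two heavy-traffic regimes. For the other parameters of Case 1 we know it within a factor four. The exact value there remains open, and Theorem~\ref{thm:heavy} shows that it is not given by (\ref{eq:dup}) in general. Our converses use independent fading and a power constraint in each slot. Correlated fading and long-term power constraints are natural next questions.

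\appendices
\section{Proof of Proposition~\ref{prop:tail}}\label{app:tail}
Part (i) holds because $\Lambda(\theta)<\theta r$ for small $\theta>0$. Part (ii) is the G\"artner--Ellis theorem \cite[Theorem~2.3.6]{DZ} for an open and a closed half-line. For (iii), let $x>0$ and let $a_x\ge\lambda$ be the left endpoint of the half-line $\{\phi\ge x\}$. The event $\phi((1-\ep)A_s)\ge x$ forces $A_s\ge a_x/(1-\ep)>a_x$, so by (ii) it has probability $\dle\rho^{-x}$. Truncate the terms of $\Phi$ at $E$, round them down to a finite grid, and use independence. Letting the mesh tend to zero gives the bound on the expectation. \hfill$\blacksquare$

\section{Proof of the Converse Bounds}\label{app:conv}
Fix a path $a$ of length $m$, and suppose $\Pt<p$. Packets have $O(N)$ bits on average. Hence there are $m$ consecutive packets, each of which contains an error with probability $O(Np)$. Renumber them $1,\dots,m$, and let $U$ consist of the seed and all earlier packets. Write $W_{<t}=(W_1,\dots,W_{t-1})$.

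Given $(U,W_{<t})$, the observations before slot $t$ can be simulated without changing their joint law with the packets and the later observations. So there is a randomized estimator of $W_t$ from $(U,W_{<t},\bar Y_t,\dots,\bar Y_{t+D-1})$ with error probability $O(Np)$.

Now condition on $A_s>a_s-\ep$ for all $s\le m$, and on $\chi_s\le c_s+\ep$ for $s$ in some chosen set of slots. These events are independent. Let $\mathcal E_t$ be the intersection of the arrival events with $s\le t+D-1$ and the fading events with $t\le s\le t+D-1$. By causality and the absence of feedback, the other events do not affect the estimator of $W_t$. Its conditional error probability is therefore $O(Np)/\Pr(\mathcal E_t)$. The first $(a_t-\ep)^+$ units of $W_t$ are still uniform and independent of $(U,W_{<t})$. If $Np=o(\Pr(\mathcal E_t))$, Fano's inequality gives, in units and under the conditional law,
\begin{equation}\label{eq:fano}
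I(W_t;\bar Y_t,\dots,\bar Y_{t+D-1}\mid U,W_{<t})\ge a_t-\ep-o(1).
\end{equation}
By the power constraint, a slot with $\chi_s\le c_s+\ep$ carries at most $c_s+\ep$ units.

\begin{IEEEproof}[Proof of Lemma~\ref{lem:conv}]
Let $(a,c)$ be an overload, and condition all $m+D-1$ slots. If (\ref{eq:fano}) held for every $t$ along a sequence of SNRs, the chain rule would give $\sum_t(a_t-\ep)\le\sum_s(c_s+\ep)$. This is false for small $\ep$. Hence, in all three cases,
\begin{equation}\label{eq:gen}
\min_{t\le m}\Pr(\mathcal E_t)=O(N\Pt).
\end{equation}
In Case 1, apply Proposition~\ref{prop:tail}(ii) and (\ref{eq:dmt}).
\end{IEEEproof}

\begin{IEEEproof}[Proof of Lemma~\ref{lem:weighted}]
Suppose a code has exponent larger than $E$. Condition on the arrival events only. Let $X$ denote all the inputs in slots $1,\dots,m+D-1$, and for a set $S$ of these slots put
\[
\Gamma_t(S)=I(X;\bar Y_S\mid U,W_1,\dots,W_t).
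\]
The $\bar Y_s$ are independent given $X$. So $\Gamma_t$ is nonnegative, monotone and submodular, and $\Gamma_t(\{s\})\le1+o(1)$. Moreover
\[
\Gamma_{t-1}(S)-\Gamma_t(S)=I(W_t;\bar Y_S\mid U,W_{<t})\ge0 .
\]
Suppose $S\subseteq[t,t+D-1]$ omits at most $E-J_{t+D-1}$ slots of this window. Conditioning the omitted slots on $\chi_s\le\ep$ does not change the last mutual information, and it leaves $\Pr(\mathcal E_t)\dge\rho^{-E}$. By (\ref{eq:fano}), that mutual information is at least $a_t-(D+1)\ep-o(1)$. Averaging over $S_t$,
\begin{equation}\label{eq:drop}
\EE\,\Gamma_{t-1}(S_t)-\EE\,\Gamma_t(S_t)\ge(1-q)a_t-(D+1)\ep-o(1).
\end{equation}

Suppose each element of a set is kept independently with probability $x$. The expected value of $\Gamma_t$ on the kept set is at least $x$ times its value on the whole set: write both as sums of increments in a fixed order and use submodularity. Apply this to $S_{t+1}\setminus\{t+D\}$ with $x=w_{t+1}/w_t$. The kept set contains slot $s$ with probability at most $\min(w_{t+1},\pi_s)/w_t\le\min(1,\pi_s/w_t)$, so it can be coupled to lie inside $S_t$. Adding back slot $t+D$ gives
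\[
w_{t+1}\EE\,\Gamma_t(S_{t+1})\le w_t\EE\,\Gamma_t(S_t)+\pi_{t+D}+o(1).
\]
Also $w_1\EE\,\Gamma_0(S_1)\le\pi_1+\dots+\pi_D+o(1)$. Multiply (\ref{eq:drop}) by $w_t$, sum over $t$, and let $\rho\to\infty$ and then $\ep\to0$. We get $(1-q)\sum_tw_ta_t\le\sum_s\pi_s$, a contradiction.
\end{IEEEproof}

\section{Proof of the Achievable Exponents}\label{app:ach}
It suffices to bound the error probability of each packet, uniformly in $t$. Indeed, by Proposition~\ref{prop:tail}(i), packets with $A_t>N$ contribute $e^{-\Omega(Ng(N))}$ to $\Pt$, and the others have $O(N^2)$ bits.

\subsection{Signaling}
Each real coordinate of $X_t$ is a nonnegative integer with $\lfloor\frac12\log_2(\rho/2n_t)\rfloor$ binary digits. We list all the digits of $X_t$ in decreasing order of significance; they amount to $n_t-o(1)$ units. An initial segment of the list is the \emph{payload}. It starts with a header of $O(\log N)$ bits, which gives the length and layout of the payload, identifies the fragments of the $D$ latest packets in it, and marks the ends of those packets. The remaining digits are \emph{checks}. They are copied from the output of a uniformly random function of the payloads of slots $1,\dots,t$. These functions are independent for different $t$ and form the seed.

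At time $u$, the \emph{tree decoder} minimizes $\sum_{v\le u}\|Y_v-H_vX'_v\|^2$ over the sequences $X'$ whose checks agree with their payloads. Consider the competitors that first differ from the true sequence in slot $s$ and have at least $k_v$ units of checks in slot $v$. Each passes its checks with probability at most $\prod_{v=s}^u\rho^{-nk_v}$. Given the packets and the fading, the union bound and the pairwise Gaussian bound show that one of them is chosen with probability at most
\begin{equation}\label{eq:union}
\min\Bigl\{1,\prod_{v=s}^u\Theta_v\rho^{-nk_v}\Bigr\}\le\prod_{v=s}^u\Theta_v^{\sigma/n}\rho^{-\sigma k_v}\qquad(0\le\sigma\le n).
\end{equation}
Here $\Theta_v=\sum_\Delta e^{-\|H_v\Delta\|^2/4}$, summed over the Gaussian-integer matrices with $\|\Delta\|^2\le n\rho$.

For a positive definite $G$ we have $\sum_{x\in\mathbb Z[i]^{n_t}}e^{-x^*Gx}=O(\det(\Id+G^{-1}))$. To see this, replace $G$ by the smaller matrix $G'=G(\Id+G)^{-1}\preceq\Id$, and bound each term by a constant times the integral of $e^{-y^*G'y/2}$ over the unit cube around $x$. Taking $G=(H_v^*H_v+\Id/\rho)/4$ in each column gives $\Theta_v=O\bigl((1+\|H_v\|^2)^{nn_t}\rho^{n(n_t-\chi_v)}\bigr)$. The event $\|H_v\|>N$ is negligible, so (\ref{eq:dmt}) yields
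\begin{equation}\label{eq:mom}
\EE\,\Theta_v^{\sigma/n}\dle\rho^{\max_{0\le c\le C}\{\sigma(n_t-c)-d(c)\}}.
\end{equation}

When $n_t\le n_r$, leading digits can also be read directly. A \emph{guard} consists of the two digits $01$ in every real coordinate. If $j$ digits lie below the guard in a coordinate, an error smaller than $2^j$ leaves the digits above it unchanged. Each noise entry $e$ of the zero-forcing estimate of $X_t$ is, given $H_t$, complex Gaussian with variance the reciprocal of a Gamma$(L,1)$ variable. Hence $\Pr(|e|^2>x)=(1+x)^{-L}$. So an initial segment which, with a guard after it, occupies at most $C(1-b)$ units is misread with probability $O(\rho^{-Lb})$, uniformly in $b\in[0,1]$.

\subsection{Proof of Lemma~\ref{lem:tree}}
Fix $\lambda<r<r''<r'<C$. Use payloads of fixed length $r'$ units, filled in order of arrival and padded if necessary. Suppose the last bit of packet $t$ is sent in slot $t+j$. If $j\ge1$, then for large $N$ and some $m\ge1$ the last $m$ arrivals up to slot $t$ exceed $r''(m+j-1)$ units. Use Proposition~\ref{prop:tail}(i) to sum over all large $m$, and part (ii) for the others. A wait of at least $j$ slots thus has probability $\dle\rho^{-I_j(r)}$.

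For $j<D$, run the tree decoder at $u=t+D-1$. Let $-\sigma$ be a subgradient of $d$ at $r'$. By (\ref{eq:mom}), each factor on the right of (\ref{eq:union}) has mean $\dle\rho^{-d(r')}$. The sum over $s\le t+j$ is geometric and is $\dle\rho^{-(D-j)d(r')}$. The fading is independent of the arrivals, so the two exponents add. Let $r'\downarrow r$. \hfill$\blacksquare$

\subsection{Proof of Lemma~\ref{lem:adapt}}
\emph{Step 1: use of the slope condition.} We claim that every path with $J_m\le E$ satisfies
\begin{equation}\label{eq:spend}
V_E(a)+\kappa(E-J_m)/L\le F(E).
\end{equation}
As long as the total cost is below $E$, change the last entry in one of two ways.
\begin{itemize}
\item If $a_m<C+2x_0$, raise it until it equals $C+2x_0$ or the total cost equals $E$. A raise by $y$ increases $J_m$ by at most $Ly/(CD)$. So the left side of (\ref{eq:spend}) changes by at least $y-(\kappa+1)y/(CD)\ge0$.
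\item If $a_m=C+2x$ with $x\ge x_0$, replace it by two entries $C+x$. This preserves $\sum(a_t-C)$ and increases no $J_t$, since $2\phi(C+x)\le\phi(C+2x)$. Any new term of $V_E$ is nonnegative. Again the left side does not decrease.
\end{itemize}
Each split leaves behind an entry of cost at least $\phi(C)>0$. The process therefore ends at a path of cost $E$, which proves (\ref{eq:spend}).

Starting the process from the path $(\lambda)$, the raises add up to at least $CDE/L$. Thus $F(E)\ge\lambda-C+CDE/L$, which exceeds $\kappa$ for $E$ close enough to $L$. So $d_0<L$. Long constant paths $a_t=\lambda$ show that $d_0\le LD(C-\lambda)$. Finally, (\ref{eq:spend}) gives $F(E')\ge F(E)+\kappa(E'-E)/L$ for $E'>E$. Hence any $E$ with $0<E<d_0$ satisfies
\begin{equation}\label{eq:E}
E<L,\qquad E<LD(C-\lambda),\qquad F(E)<\kappa .
\end{equation}
We construct a code with exponent at least $E$.

\emph{Step 2: the code.} We will choose an integer $m_0$ and then a small $\ep>0$. Let $\Phi_t$ be the sum of $\phi((1-\ep)A_s)$ over the last $m_0+D$ slots up to $t$, and put $B_t=(E-\Phi_t)^+/L\le E/L<1$.

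We schedule the data as a fluid, one unit of which stands for $1-\ep$ units of data. Cumulative amounts are rounded to whole bits. Packet $t$ has fluid size $\hat A_t=A_t/(1-\ep)+o(1)$. With $Q_0=0$ and $z_s=C$ for $s\le0$, set
\begin{align*}
O_t&=\min\{Q_{t-1},\,C(1-B_t)\},\\
R_t&=\min\bigl\{O_t+\hat A_t,\ C-(B_t-z_{t-1}-\dots-z_{t-D+1})^+\bigr\},\\
z_t&=C-R_t,\qquad Q_t=Q_{t-1}+\hat A_t-R_t .
\end{align*}
Since $C\ge1$, we have $R_t\ge O_t$. The payload consists, in this order, of the header, a guard, the oldest $O_t$ fluid units of the queue, another guard, and $R_t-O_t$ fluid units of the new packet. For large $N$, the part ending with the second guard occupies at most $C(1-B_t)$ units. At least $\max(z_t,\ep C)-o(1)$ units remain for checks, and by construction
\begin{equation}\label{eq:red}
z_t+\dots+z_{t+D-1}\ge B_{t+D-1}.
\end{equation}

\emph{Step 3: decoding errors.} Headers and queued bits are read directly. A header is misread with probability $\dle\rho^{-L}$. The queued bits of slot $v$ are misread with probability $O(\EE\rho^{-LB_v})\dle\rho^{-E}$, by Proposition~\ref{prop:tail}(iii).

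The bits of packet $t$ sent in slot $t$ are found by the tree decoder at $u=t+D-1$. Restrict it to sequences that have at least $\ep/2$ units of checks in every slot and agree with the headers read in slots $t-m_1+1,\dots,u$, where $m_1$ is a large constant. Take $\sigma=L$, for which (\ref{eq:mom}) reads $\EE\,\Theta_v^{L/n}\le\rho^{o(1)}$. Suppose these headers were read correctly. By (\ref{eq:union}) and (\ref{eq:red}), a first difference in a slot $s\in(t-m_1,t]$ has probability at most $\rho^{o(1)}\EE\rho^{-LB_u}\dle\rho^{-E}$. Earlier first differences contribute at most $\sum_{j\ge m_1}(\rho^{-L\ep/2+o(1)})^j$, which is $\dle\rho^{-E}$ for large $m_1$.

\emph{Step 4: delay violations.} Packet $t$ is sent completely by its deadline if
\begin{equation}\label{eq:clear}
Q_t+C(B_{t+1}+\dots+B_{t+D-1})\le\kappa .
\end{equation}
This holds if $Q_t=0$. Whenever $Q_v>0$, the definition of $R_v$ gives one of the identities
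\begin{align*}
&\text{(i)}\quad Q_v=Q_{v-1}-C(1-B_v),\qquad
\text{(ii)}\quad Q_v=Q_{v-1}+\hat A_v-C,\\
&\text{(iii)}\quad Q_v=Q_{v-D}+\sum_{x=v-D+1}^{v}(\hat A_x-C)+B_v\quad(v\ge D).
\end{align*}
Follow them backwards from $t$ until reaching an index $s$ with $Q_s=0$. This partitions $(s,t]$ into slots of types (i) and (ii) and groups of type (iii), and it shows that
\[
0<Q_t\le\sum_{x=s+1}^t\max\Bigl\{\hat A_x-C+\frac{E}{LD},\ -C\Bigl(1-\frac EL\Bigr)\Bigr\}.
\]
By (\ref{eq:E}), Proposition~\ref{prop:tail}(i) and the Chernoff bound, a sum of $j$ such terms is positive with probability at most $\rho^{-bj}$ for large $N$. Here $b>0$ does not depend on $j$, on $m_0$ or on small $\ep$. Choose $m_0>E/b$. Outside an event of probability $\dle\rho^{-E}$, we then have $t-s<m_0$ and $\Phi_t<E$.

In that case form a path $a$, of length $m$ say, from the values $(1-\ep)A_x$. List first the groups of type (iii) in time order, and then the slots of type (ii). The path is nonempty because $Q_t>0$, and $J_m\le\Phi_t<E$. If the $k$th group ends in slot $v$, then $B_v\le(E-J_{kD})/L$. For $t<v<t+D$ we have $B_v\le(E-J_m)/L$. The entries of $a$ are bounded, because their cost is. Dropping the negative terms of type (i) and using (\ref{eq:spend}), the left side of (\ref{eq:clear}) is at most
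\[
V_E(a)+\kappa(E-J_m)/L+O(\ep)\le F(E)+O(\ep),
\]
with a constant independent of $\ep$. By (\ref{eq:E}), this is below $\kappa$ for small $\ep$. \hfill$\blacksquare$

\section{Proof of the Main Result}\label{app:main}
\underline{Case 1}: Lemmas~\ref{lem:conv} and~\ref{lem:tree} give $0<\dlo\le\dopt\le\dup$.

\emph{The factor four.} Constant overloads give $\dup\le I_D(r)+Dd(r)$. Long overloads with $a_t=\lambda$ and $c_s$ just below $\lambda$ give $\dup\le Dd(\lambda)$. So there is $r\in(\lambda,C)$ with $(D-1)d(r)=\dup/4$, and for this $r$ we have $I_D(r)\ge\dup/2$. Let $2\le j\le D$ and $k=\lceil(D-1)/(j-1)\rceil\le2(D-1)/(j-1)$. If $ma>r(m+j-1)$, then $kma>r(km+D-1)$. Hence $I_j(r)\ge I_D(r)/k\ge(j-1)d(r)$. Every term in the minimum defining $\dlo$, including $j=0,1$, is thus at least $(D-1)d(r)=\dup/4$.

\emph{Strict improvement.} Let $(r^*,T)$ attain (\ref{eq:blk}). Suppose $ma>r^*(m+D-T)$. Pick $m'\in[m,m+T-1]$ in the residue class of (\ref{eq:blk}). Then $r^*(m'+D+1-2T)<ma$, and convexity gives $I_{\rm blk}(r^*,T)\le m'\phi(ma/m')\le m\phi(a)$. So $I_j(r^*)\ge\dblk$ for $j>D-T$. For these $j$ and $r>r^*$, convexity also gives $I_j(r)\ge(r/r^*)\dblk$. For $j\le D-T$,
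\[
I_j(r)+(D-j)d(r)\ge Td(r)+\min\{\phi(r),d(r)\},
\]
because $D\ge T+1$ and $I_j(r)\ge\phi(r)$ for $j\ge1$. Both bounds exceed $\dblk$ when $r$ is slightly above $r^*$.

\emph{Equality.} Assume the slope condition. By Lemma~\ref{lem:adapt} it remains to show $\dup\le d_0$. Let $d_0<E<L$, and take a path with $J_m\le E$ and $V_E(a)>\kappa$. Put
\[
c_{(k-1)D+1}=C-(E-J_{kD})/L\qquad(1\le k\le m/D),
\]
and $c_s=C$ for the other $s$. The inequality $V_E(a)>\kappa$ says that $(a,c)$ is an overload. A window $[t,t+D-1]$ contains at most one of the slots $(k-1)D+1$. If it does, then $t+D-1\le kD$, and its term in (\ref{eq:dup}) is at most $J_{kD}+(E-J_{kD})$. If it does not, its term is at most $J_m$. So $\dup\le E$.

\underline{Case 2}: Apply (\ref{eq:gen}) with $c_s=C$ and a constant path just above $C+\kappa/m$. The fading events have probability tending to one, $\log N=o(g(N))$, and $\Lambda^*$ is continuous beyond $\lambda$. This proves the converse. For the code of Lemma~\ref{lem:tree}, decoding errors have probability $\dle\rho^{-d(r')}$, which is negligible on the scale $g(N)$. On that scale, delay violations have exponent at least $\inf_mm\Lambda^*(r+r(D-1)/m)$. Let $r\uparrow C$. Only finitely many $m$ matter, because $\Lambda^*(r)$ stays bounded away from zero.

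\underline{Case 3}: Apply (\ref{eq:gen}) to long overloads with $a_t=\lambda$ and $c_s$ just below $\lambda$. The arrival events have probability tending to one, so $\dopt\le Dd(\lambda)$. For the code of Lemma~\ref{lem:tree}, a positive wait has probability $e^{-\Omega(g(N))}$, which is smaller than every power of $\rho$. Its exponent is therefore at least $Dd(r')$. Let $r'\downarrow\lambda$. \hfill$\blacksquare$

\section{Proof of Theorem~\ref{thm:heavy}}\label{app:heavy}
Here $C=L=1$, and $o(1)$ refers to $\eta\to0$ unless stated otherwise. For $\beta_0\in(0,1)$ put $E=\beta_0\eta D$. For a path with $J_m\le E$, let $\beta_t=\beta_0-J_t/(\eta D)$ be the normalized cost not yet used.

Fix $0<\mu'<\mu$. For small $\eta$,
\begin{equation}\label{eq:tan}
\phi(a)\ge\mu'x(a-\lambda-x)\qquad(a\ge0,\ 0\le x\le\sqrt\eta).
\end{equation}
Indeed, by (\ref{eq:quad}), $\phi(\lambda+y)\ge\mu'y^2/4\ge\mu'x(y-x)$ for $y$ in a fixed interval $[0,y_0]$. For $y>y_0$, convexity gives $\phi(\lambda+y)\ge\mu'y_0y/4$.

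Let $z:[0,\beta_0]\to[0,1)$ be nondecreasing. Taking $x=\eta(1-z(\beta_t))$ in (\ref{eq:tan}) and summing gives
\begin{equation}\label{eq:lyap}
\sum_{t=1}^m\bigl(a_t-1+\eta z(\beta_t)\bigr)
\le\sum_{t=1}^m\frac{D(\beta_{t-1}-\beta_t)}{\mu'(1-z(\beta_t))}
\le D\int_{\beta_m}^{\beta_0}\frac{\mathrm db}{\mu'(1-z(b))}.
\end{equation}

\subsection{Part (a) and the Bound on $\dup$}
We show that, uniformly in $D$,
\begin{equation}\label{eq:Fas}
\frac{F(\beta_0\eta D)}{D}=\frac1\mu\log\frac1{1-\beta_0}+o(1).
\end{equation}
Since $\sum_k(E-J_{kD})\le\eta\sum_t\beta_t$, the upper bound follows from (\ref{eq:lyap}) with $z(b)=b$.

For the lower bound, fix $\mu''>\mu$. Put $b_0=\beta_0$, $b_t=b_{t-1}-\mu''\eta(1-b_{t-1})^2/D$ and $a_t=\lambda+2\eta(1-b_{t-1})$, and stop at the last $m$ with $b_m\ge0$. By (\ref{eq:quad}), $\beta_t\ge b_t$ for small $\eta$. Therefore
\[
V_E(a)\ge\sum_{t=1}^m(a_t-1+\eta b_{t-1})-\eta D
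=\frac D{\mu''}\sum_{t=1}^m\frac{b_{t-1}-b_t}{1-b_{t-1}}-\eta D .
\]
The last sum tends to $-\log(1-\beta_0)$. This proves (\ref{eq:Fas}), and with it $d_0/(\eta D)=1-e^{-\mu(D-1)/D}+o(1)$.

To check the slope condition in (a), take $x_0=(1+\delta)\eta$ with a small fixed $\delta>0$. By (\ref{eq:quad}), $\phi(1+x)/x$ is eventually larger at $x_0$ than at $\eta$. It is quasiconvex, so it is nondecreasing from $x_0$ on. The difference quotient of $\phi$ between $1+2x_0$ and $1+2x_0+\delta\eta$ is $\mu\eta(3/2+O(\delta)+o(1))$, which is eventually below $1/D$. By convexity it bounds the slopes on $[0,1+2x_0]$. Theorem~\ref{thm:main} now gives (a).

Next suppose $\dup<E$, and take an overload whose maximum in (\ref{eq:dup}) is below $E$. Its slots are covered by the windows ending at $D,2D,\dots,\lfloor m/D\rfloor D$ and at most two more. Hence $\sum_s(1-c_s)\le\sum_k(E-J_{kD})+2E$, and so $D-1<F(E)+2E$. In (b) we have $D\to\infty$, so (\ref{eq:Fas}) gives $\liminf\dup/(\eta D)\ge1-e^{-\mu}$. This exceeds $\psi(\mu)$ because $e^{\mu/2}>1+\mu/2$.

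\subsection{Part (b): Converse}
Put $\nu=\mu/(2+\mu)$, so that $\mu(1-\nu)=2\nu$ and $\psi(\mu)=1-(1-\nu)e^{-\mu/2}$. Let $\psi(\mu)<\beta_0<1$. Suppose that continuous functions $\alpha,h,f\ge0$ on an interval $[0,\tau_1]$, with $\omega(\tau)=\exp(-\int_0^\tau f)$, satisfy
\begin{equation}\label{eq:dual}
\frac\mu4\int_0^\tau\alpha^2+\int_0^1\bigl(h(\tau)-f(\tau)u\bigr)^+\mathrm du\le\beta_0\quad(0\le\tau\le\tau_1),
\qquad
\int_0^{\tau_1}\omega\,(\alpha+h-1)>1 .
\end{equation}
In Lemma~\ref{lem:weighted} take $m=\lfloor\tau_1D/\eta\rfloor$, $\pi_s=1$ for $s<D$, and
\[
a_t=\lambda+\eta\alpha,\qquad w_t=\omega,\qquad \pi_{t+D-1}=w_t(1-\eta h),
\]
with the functions evaluated at $\tau=\eta t/D$. Slots $s<D$ are never omitted from $S_t$. For $s=t+D-1-j\ge D$ with $0\le j<D$, we have $\pi_s/w_t=1-\eta(h-fj/D)+o(\eta)$ uniformly. By (\ref{eq:quad}) and (\ref{eq:dual}),
\[
J_{t+D-1}+\EE(D-|S_t|)\le(\beta_0+o(1))\eta D .
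\]
Use the exponent $(\beta_0+2\delta)\eta D$ in the lemma, with $0<\delta<1$. Bernstein's inequality allows $q=e^{-\delta^2\eta D/3}$, which is $o(\eta)$ by the hypothesis of (b). Since $m=O(D/\eta)$,
\[
(1-q)\sum_tw_ta_t-\sum_s\pi_s=D\Bigl(\int_0^{\tau_1}\omega\,(\alpha+h-1)-1+o(1)\Bigr)>0 .
\]
Hence $\limsup\dopt/(\eta D)\le\beta_0$.

It remains to satisfy (\ref{eq:dual}). Let $\beta(\tau)$ solve $\beta'=-\mu\alpha^2/4$ with $\beta(0)=\beta_0$, where
\[
(\alpha,h,f)=
\begin{cases}
\bigl(2(1-\beta),\ \beta,\ 0\bigr),&\beta\ge\nu,\\
\bigl(2(1-\nu),\ 2\nu,\ 2\nu^2/\beta\bigr),&0<\beta<\nu .
\end{cases}
\]
In both phases $\int_0^1(h-fu)^+\mathrm du=\beta$, so the first condition holds with equality. The first phase contributes
\[
\int(1-\beta)\,\mathrm d\tau=\frac1\mu\log\frac{1-\nu}{1-\beta_0}>\frac12
\]
to the second condition. In the second phase, $\alpha+h-1=1$, $\beta'=-2\nu(1-\nu)$ and $\omega=(\beta/\nu)^{\nu/(1-\nu)}$. Run until $\beta=0$, it contributes exactly $1/2$. Stop slightly earlier, so that $f$ is bounded and the total still exceeds $1$. To remove the jump between the phases, multiply $h$ by a continuous cutoff that vanishes on a short interval around the jump, and interpolate $f$ on that interval. This preserves the first condition and changes the integral arbitrarily little.

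\subsection{Part (b): Achievability}
Fix $\nu<\beta_0<\psi(\mu)$ and a large integer $K$, and put $z(b)=\max(b,\nu)+3/K$. We take $K$ so large that $1/K<\nu$ and $z(\beta_0)<1$. For small $\eta$ we construct a code with exponent at least $E=\beta_0\eta D$. With $\eta$ and $D$ fixed, we will choose $m_0$, then $\ep$, then $M$, and then let $\rho\to\infty$. Define $\Phi_t$ and the fluid sizes $\hat A_t$ as in Appendix~\ref{app:ach}, but pad the packets so that $\hat A_t\ge\lambda$.

\emph{Step 1: lanes.} The first $O(1)$ digits of each symbol form a control field, followed by a guard. Split the rest into $K(M+2)$ equal cells, each ending in a guard. Leave the lowest $2K$ cells unused, and deal the others cyclically to $K$ \emph{lanes}. A \emph{position} is the set of $M$ cells of one lane in one slot. For large $M$ it holds $1/K$ fluid units and a header identifying them.

Let $\xi_t=(-N^{-1}\log|H_t|^2)^+$. The receiver erases the lowest $K\lfloor(M+2)\xi_t\rfloor$ used cells, that is, at most $(M+2)\xi_t$ in each lane. Each remaining cell has at least $K((M+2)\xi_t+1)$ cells below it. So for large $\rho$ it is read correctly if $|Z_t|\le N$, and $|Z_t|>N$ has negligible probability.

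Each lane is cut into blocks of at most $D$ slots. In a block, the last $p$ slots (all of them, if there are fewer) hold the parities of a systematic Reed--Solomon code whose symbols are cells. The other positions are \emph{data positions}. If $M\ge2p$, the data are recovered unless $\sum\xi_t>p-1$ over the block. That event has probability $\dle\rho^{-(p-1)}$.

\emph{Step 2: block boundaries.} Divide time into epochs of $KD$ slots. For the epoch starting in slot $v$, put
\[
\beta=\max\Bigl\{\frac1K,\ \beta_0-\frac{\Phi_{v-D}}{\eta D}\Bigr\},\qquad
\ell=\bigl\lceil D\min(1,\beta/\nu)\bigr\rceil,\qquad p=\lceil\beta\eta D\rceil+1,
\]
where $\Phi_t=0$ for $t\le0$. For each epoch but the first, $(\ell,p)$ is repeated in the control fields of slots $v-D,\dots,v-1$. It is read from the strongest of these slots, with error probability $\dle\rho^{-D}$. Since $p-1\ge(E-\Phi_{v-D})^+$, Proposition~\ref{prop:tail}(iii) shows that each block fails with probability $\dle\rho^{-E}$.

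Every lane starts a block in slot $v$. For $i\ge0$, lane $i\bmod K$ also starts one in slot $v+\lfloor i\ell/K\rfloor$, if that slot is in the epoch. This has two consequences.
\begin{itemize}
\item[(P1)] The fraction of lanes with no block start in $(u,u+j]$ is zero if this interval contains the start of an epoch or if $j\ge\ell$. Otherwise it is at most $1-j/\ell+1/K$.
\item[(P2)] A lane has at most $KD/\ell+2$ blocks in the epoch, and $p/\ell\le\eta\max(\beta,\nu)+2K/D$. For large $\eta D$, the parities of the epoch therefore occupy at most $KD\eta z(\beta)$ fluid units.
\end{itemize}

\emph{Step 3: scheduling.} A data position in slot $u$, in a block that ends in slot $u'$, is \emph{eligible} for the packets $x$ with $u'-D<x\le u$. These packets have arrived, and the block ends by their deadlines. Process the positions in time order, and fill each from its eligible packets, oldest first.

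Suppose packet $t$ is never sent completely. Let $\cT$ be the smallest set containing $t$ with the following property: if a position eligible for some $x\in\cT$ carries part of a packet $y<x$, then $y\in\cT$. We claim that every position eligible for some $x\in\cT$ is filled entirely by packets of $\cT$.

This is clear for $x=t$, and we use descending induction. For $x<t$ in $\cT$, some position carries part of $x$ and is eligible for an $x'\in\cT$ with $x<x'<x+D$. An earlier position eligible for $x$ left $x$ unfinished. So it is full of packets at most $x$, and these lie in $\cT$. Any other position eligible for $x$ is in a slot at least $x'$, so it is eligible for $x'$. This proves the claim. It follows that $\sum_{x\in\cT}\hat A_x$ exceeds the capacity of the positions eligible for $\cT$.

We may replace $\cT$ by the whole interval $[s,t]$, where $s=\min\cT$. Indeed, let $\{x+1,\dots,x+y\}$ be a gap of $\cT$; then $y+1<D$. A position eligible only for packets of this gap lies in a slot $x+j$ with $1\le j\le y$, and its lane has no block start in $(x+j,x+D]$. By (P1), such positions have capacity at most $\sum_{j\le y}(j/D+1/K)\le y(1/2+1/K)\le y\lambda$. The packets of the gap have at least this total size.

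The positions eligible for $[s,t]$ are all the data positions from slot $s$ on whose blocks end by slot $t+D-1$. By (P1), the positions up to that slot whose blocks end later have capacity at most $\ell(1/2+1/K)$, where $\ell$ belongs to the epoch containing $t+D-1$. Let $\Pi$ be the capacity taken by parities in slots $s,\dots,t+D-1$. We have shown that
\begin{equation}\label{eq:hall}
D-1<\sum_{x=s}^t(\hat A_x-1)+\Pi+\ell\Bigl(\frac12+\frac1K\Bigr).
\end{equation}

\emph{Step 4: probability of (\ref{eq:hall}).} By (P2), $\Pi\le\eta z(\beta_0)(t-s+D+2KD)$, and $1-\eta z(\beta_0)>\lambda$. As in Appendix~\ref{app:ach}, the Chernoff bound gives an $m_0$, independent of small $\ep$, such that the probability that (\ref{eq:hall}) holds for some $s\le t-m_0$ is $\dle\rho^{-E}$. Also $\Pr(\Phi_t\ge E)\dle\rho^{-E}$. It remains to rule out (\ref{eq:hall}) when $t-s<m_0$ and $\Phi_t<E$.

Renumber the slots so that $s=1$. Consider the path $a_x=\max\{\lambda,(1-\ep)A_x\}$, $1\le x\le t$, with its values $\beta_x$, and put $\beta_x=\beta_0$ for $x<0$. For small $\ep$ and large $\rho$ we have $\sum_x(\hat A_x-a_x)\le1$. An epoch starting at $v\le t+D-1$ has $\beta\le\max(1/K,\beta_{v-D})$. Since $\beta_x$ is nonincreasing, (P2) bounds its parities by the sum of $\eta z(\beta_x)$ over the $KD$ indices ending at $v-D$. Hence
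\[
\Pi\le\eta\sum_{x=1}^tz(\beta_x)+(2K+1)\eta D .
\]
Let the epoch containing $t+D-1$ start at $v$, and put $t'=(v-D)^+$ and $b^*=\beta_{t'}$. Then $0\le t-t'\le KD$ and $\ell\le D\min(1,b^*/\nu)+D/(K\nu)+1$. Apply (\ref{eq:lyap}) to the slots up to $t'$. For the remaining slots, (\ref{eq:tan}) with $x=\sqrt\eta$ bounds $\sum(a_x-\lambda)$ by $(K+1/\mu')\sqrt\eta\,D$. Dividing (\ref{eq:hall}) by $D$, we get
\[
1\le\int_{b^*}^{\beta_0}\frac{\mathrm db}{\mu'(1-z(b))}+\frac12\min\Bigl(1,\frac{b^*}{\nu}\Bigr)+O\Bigl(\frac1K\Bigr)+o(1),
\]
where the $O(\cdot)$ constant depends only on $\nu$. For $\mu'=\mu$ and $K=\infty$, the integrand equals $1/(2\nu)$ below $\nu$. The first two terms are then at most
\[
\frac1\mu\log\frac{1-\nu}{1-\beta_0}+\frac12<1
\]
for every $b^*\in[0,\beta_0]$, because $\beta_0<\psi(\mu)$. For $\mu'$ close to $\mu$, $K$ large and then $\eta$ small, this is a contradiction. Hence $\liminf\dopt/(\eta D)\ge\beta_0$. Letting $\beta_0\to\psi(\mu)$ here and in the converse proves (b). \hfill$\blacksquare$

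\end{document}
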